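\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Arithmetic degrees of cluster maps]
{Arithmetic degrees of cluster maps and positive Laurent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\mathbf 1}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cL}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation and Conventions}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We study rational maps whose iterates are given by Laurent polynomials with
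non-negative integer coefficients.
For every cluster map, and for every non-monomial recurrence of this kind,
we prove that the arithmetic degree of the point $(1,\ldots,1)$ equals the dynamical
degree. Thus Halburd's Diophantine test, applied to this one integer orbit,
gives the exact algebraic entropy.
For an arbitrary map in the class, we prove the Kawaguchi--Silverman conjecture
at all points whose coordinates are totally positive units, in the strong form
that the heights along the orbit dominate the degrees of the iterates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $f$ be a dominant rational self-map of $\mathbb P^N$ over $\Qbar$, let $a$ be a point
whose forward orbit is defined, and let $h$ be the Weil height.
The \textit{dynamical degree} of $f$ and the \textit{arithmetic degree} of $a$ are
$$\delta_f=\lim_{n\to\infty}(\deg f^n)^{1/n},\qquad
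\alpha_f(a)=\lim_{n\to\infty}\bigl(h(f^n(a))+1\bigr)^{1/n},$$
provided that the second limit exists.
The number $\log\delta_f$ is the algebraic entropy of Bellon--Viallet \cite{BV99}.
If $f$ is a morphism of degree at least two, then every infinite orbit satisfies
$\alpha_f(a)=\delta_f$.
For rational maps, $\delta_f$ is still an upper bound \cite{Mat20},
but lower bounds are much harder to obtain.

One orbit is far easier to compute than the sequence of degrees.
This is the basis of Halburd's \textit{Diophantine integrability test} \cite{Hal05}
(see also \cite{AABHM99}), in which the entropy is read off from heights.
The test is often applied to recurrences with the Laurent property.
The usual starting point is then $\one=(1,\ldots,1)$, because its orbit consists of integers.
For instance, the Somos-4 recurrence $x_{n+4}x_n=x_{n+1}x_{n+3}+x_{n+2}^2$ produces
$1,1,1,1,2,3,7,23,59,\ldots$, and the logarithms of these numbers grow quadratically,
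as the degrees do.
A single orbit can nevertheless be misleading, even if it lies in the positive orthant.

\begin{ex}\label{ex1.1}
Let $f$ be the birational map of $\mathbb P^4$ defined by the recurrence
$$x_{n+4}x_n=x_{n+1}^2x_{n+3}^2+x_{n+2}^3.$$
It comes from a cluster algebra \cite{FM11}.
Starting from $\one$ we get the sequence $1,1,1,1,2,5,33,4481,\ldots$.
By induction it is non-decreasing and satisfies $x_{n+4}\geq x_{n+3}^2$,
so $\delta_f\geq 2$.
On the other hand, $c=(\sqrt5-1)/2$ is a positive unit with $c^2=c^4+c^3$.
Hence $(c,c,c,c)$ is a fixed point, and its arithmetic degree is $1$.
\end{ex}

We will consider the following maps and points.

\begin{defn}\label{defn1.2}
\begin{itemize}
\item[]
\item[(i)]
A dominant rational self-map $f$ of $\mathbb G_m^N\subset\mathbb P^N$ is a
\textit{positive Laurent map} if all coordinates of all iterates $f^n$ $(n\geq1)$
are Laurent polynomials with non-negative integer coefficients.
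\item[(ii)]
A point of $\mathbb G_m^N(\Qbar)$ is a \textit{totally positive unit point} if
each coordinate is an algebraic unit all of whose conjugates are positive real numbers.
\end{itemize}
\end{defn}

The main examples of (i) are the \textit{cluster maps}, which are attached to
periodic sequences of mutations (see Section \ref{sec5}).
The basic example of (ii) is $\one$.
A monomial map fixes $\one$, so such maps must be set aside when this point is used.
The validity of the test in its usual form is then the following question.

\begin{ques}\label{ques1}
Let $f$ be a cluster map, or a positive Laurent map defined by a recurrence
$x_{n+N}=F(x_n,\ldots,x_{n+N-1})$ in which $F$ is not a monomial.
Is $\alpha_f(\one)=\delta_f$?
\end{ques}

For orbits which are Zariski dense there is a general conjecture.

\begin{conj}[{\cite[Conjectures 1 and 3]{Sil14}, \cite{KS16}}]\label{conj1}
Assume that the orbit of $a$ is Zariski dense. Then $\alpha_f(a)=\delta_f$.
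If moreover $\delta_f>1$ and $\deg f^n\asymp n^{\ell}\delta_f^n$,
then the canonical height
$$\hat h_f(a)=\limsup_{n\to\infty}\frac{h(f^n(a))}{n^{\ell}\delta_f^n}$$
is positive.
\end{conj}

This conjecture would not settle Question \ref{ques1}.
Cluster maps may have first integrals or symmetries,
and then the orbit of $\one$ need not be dense.

We answer Question \ref{ques1} affirmatively, and we prove Conjecture \ref{conj1}
for positive Laurent maps at all totally positive unit points.
We say that $f$ has \textit{no monomial factor} if there is no non-constant
Laurent monomial whose pull-backs by all the iterates of $f$ are again monomials.

\begin{thm}\label{thm_main}
Let $f$ be a positive Laurent map and $a$ a totally positive unit point.
Then $\alpha_f(a)=\delta_f$ in each of the following cases.
\begin{itemize}
\item {\rm (Theorem \ref{thm4.4})}
The orbit of $a$ lies in no proper algebraic subgroup of $\mathbb G_m^N$.
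This includes every Zariski dense orbit.
\item {\rm (Theorem \ref{thm4.5})}
$f$ has no monomial factor.
This includes the recurrences in Question \ref{ques1}.
\item {\rm (Theorem \ref{thm5.3})}
$f$ is a cluster map.
\end{itemize}
In the first two cases, and in the third unless $f$ permutes a non-empty subset of
the coordinates, there is a constant $C$ such that
\begin{equation}\label{eq_main}
\deg f^n\leq C\bigl(h(f^n(a))+1\bigr)\qquad\text{for all } n\geq0.
\end{equation}
In the second and third cases, $C$ can be chosen independently of $a$.
\end{thm}

The proofs go as follows.
By positivity, the value of a coordinate of $f^n$ at $\one$ is the sum of its coefficients.
So we have to show that these coefficients cannot be too small in comparison with the degree.
Suppose that they are.
Then the rescaled Newton polytopes converge to a convex set $Q$, and the rescaled
logarithms of the coordinates converge to a function which depends only on the
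absolute values of the variables.
Comparing two iterates gives a functional equation for the support function of $Q$.
We solve it by applying the maximum principle along irrational one-parameter subgroups
and by using the finite places.
The conclusion is that $Q$ lies in the span of the monomials which $f$ takes to monomials.

This already gives the second case.
The first case follows from Dirichlet's unit theorem.
In the third case, the exchange relations force $Q$ into the positive orthant,
and this finishes the argument.

\begin{rem}\label{rem1.6}
Conjecture \ref{conj1} remains open for positive Laurent maps at general points.
Besides totally positive unit points, we only treat points with a real conjugate
close to $\one$ (Theorem \ref{thm6.2}).
The constant in \eqref{eq_main} comes from a compactness argument and is not explicit.
\end{rem}

Several partial results were known.
Silverman \cite{Sil14} proved the first assertion of Conjecture \ref{conj1} for monomial maps.
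Matsuzawa and Wang \cite{MW24} proved it when the first dynamical degree
exceeds the second, for orbits meeting each proper subvariety in a finite set.
For arbitrary $f$ and $\varepsilon>0$, Matsuzawa and Xie \cite{MX25} found points whose
heights grow at a rate greater than $\delta_f-\varepsilon$.
Hu \cite{Hu26} and Hu--Song \cite{HS26} bounded degrees and heights from above by
$\delta_f^n$ times a polynomial in $n$.
For maps with the Laurent property, heights and degrees have been compared
in examples by Hone \cite{Hon06}, \cite{Hon21} and Fordy--Hone \cite{FH14},
and the growth of the orbit of $\one$ for acyclic quivers is studied in \cite{LLMSS20}.
As far as we know, Question \ref{ques1} had been answered only for particular families.
Theorem \ref{thm_main} gives the exact rate at an explicit point in any dimension,
with no condition on the higher dynamical degrees.
Our key statement, Theorem \ref{thm3.3}, is a relative of the theorem of
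Zhang \cite{Zha92} and Zagier \cite{Zag93} that, with finitely many exceptions,
$\xi$ and $1-\xi$ cannot both have small height.

Section \ref{sec2} collects elementary estimates.
Section \ref{sec3} studies Laurent polynomials whose coefficients are small
both before and after a substitution.
Positive Laurent maps are treated in Section \ref{sec4} and cluster maps in
Section \ref{sec5}.
Section \ref{sec6} contains applications to the Diophantine test,
to rational points, and to canonical heights.

\begin{notation}
\begin{itemize}
\item[]
\item We put $T=\mathbb G_m^N$ and $\cL=\mathbb Z[x_1^{\pm1},\ldots,x_N^{\pm1}]$.
The set of non-zero elements of $\cL$ with non-negative coefficients is denoted by $\cL_+$.
A \textit{monomial} is an element $x^m$ with $m\in\mathbb Z^N$; its coefficient is one.
\item For a non-zero $P=\sum c_mx^m\in\cL$, we write $\Delta(P)$ for its Newton polytope and
set
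$$\|P\|=\sum|c_m|,\qquad d(P)=\max\{\|m\|_1\mid c_m\neq0\}.$$
For a tuple $g=(g_1,\ldots,g_N)$ we set $d(g)=\max_i d(g_i)$.
\item The support function of a non-empty compact convex set $Q\subset\mathbb R^N$ is
$s_Q(u)=\max_{m\in Q}\langle m,u\rangle$. We abbreviate $s_{\Delta(P)}$ to $s_P$.
Such sets \textit{converge} if their support functions converge locally uniformly.
Every bounded sequence of them has a convergent subsequence.
\item For $z\in T(\mathbb C)$ we put $\Log z=(\log|z_1|,\ldots,\log|z_N|)$,
and for $u\in\mathbb R^N$ we put $e^u=(e^{u_1},\ldots,e^{u_N})$.
\item For $b\in\Qbar^N$, $h(b)$ is the absolute logarithmic height of $(1:b_1:\cdots:b_N)$.
\item The coordinates of $f^n$ are written $f_{n,1},\ldots,f_{n,N}$.
The degree of a self-map of $T$ is its degree as a self-map of $\mathbb P^N$.
We have $\deg f^{n+j}\leq\deg f^n\deg f^j$.
\item The real span of a subgroup $M\subset\mathbb Z^N$ is denoted by $M_{\mathbb R}$.
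\item For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ and $b_n/a_n$ are bounded.
\end{itemize}
\end{notation}

\section{Basic results on Laurent polynomials and heights}\label{sec2}

The facts in this section are standard. We include their short proofs.

\begin{lem}\label{lem2.1}
Let $g$ be a dominant self-map of $T$ with coordinates in $\cL$. Then
$d(g)/2\leq\deg g\leq(N+1)d(g)$.
\end{lem}

\begin{proof}
Let $e\in\mathbb Z_{\geq0}^N$ be the smallest vector such that every $x^eg_i$ is a polynomial.
The polynomials $x^e,x^eg_1,\ldots,x^eg_N$ have no common factor,
so $\deg g$ is the largest of their degrees.
Each $e_j$ is at most $d(g)$, which gives the second inequality.
An exponent $m$ of $g_i$ satisfies $\|m\|_1\leq\|m+e\|_1+\|e\|_1\leq2\deg g$.
\end{proof}

Part (ii) of the next lemma is the usual lower bound for the Ronkin function
(cf.~\cite{PR04}).

\begin{lem}\label{lem2.2}
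Let $P\in\cL$ be non-zero and let $u\in\mathbb R^N$.
\begin{itemize}
\item[(i)]
$\log|P(z)|\leq\log\|P\|+s_P(\Log z)$ for all $z\in T(\mathbb C)$.
\item[(ii)]
The mean of $\log|P|$ over the compact torus $\Log^{-1}(u)$ is at least $s_P(u)$.
\item[(iii)]
If $P\in\cL_+$, then $\log P(e^u)\geq s_P(u)$, and $\log P(e^u)$ is a convex function of $u$.
\end{itemize}
\end{lem}

\begin{proof}
(i) is the triangle inequality.
In (iii), the bound holds because the non-zero coefficients are at least one,
and convexity is H\"older's inequality.

(ii) Choose a vertex $m$ of $\Delta(P)$ with $\langle m,u\rangle=s_P(u)$.
Choose $w\in\mathbb Z^N$ such that $\langle\cdot,w\rangle$ attains its maximum on
$\Delta(P)$ only at $m$.
For $z\in\Log^{-1}(u)$, the Laurent polynomial $P(t^{w_1}z_1,\ldots,t^{w_N}z_N)$ in $t$ has
leading coefficient $c_mz^m$.
By Jensen's formula, the mean of its logarithmic modulus over $|t|=1$ is at least
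$\log|c_mz^m|\geq s_P(u)$. Now average over $z$.
\end{proof}

\begin{lem}\label{lem2.3}
Let $g=(g_1,\ldots,g_N)$ be a tuple of non-zero elements of $\cL$ and let $b\in T(\Qbar)$. Then
$$h(g(b))\leq\log\max_i\|g_i\|+2N\,d(g)\,h(b).$$
\end{lem}

\begin{proof}
At a place $v$ we have
$$\log^+|g_i(b)|_v\leq\epsilon_v\log\|g_i\|+d(g)\sum_j\bigl|\log|b_j|_v\bigr|,$$
where $\epsilon_v$ is $1$ at archimedean places and $0$ elsewhere.
Take the maximum over $i$ and sum over $v$ with the usual weights.
The weighted sum of the $\bigl|\log|b_j|_v\bigr|$ is $2h(b_j)\leq2h(b)$.
\end{proof}

\begin{lem}\label{lem2.4}
Let $a$ be a totally positive unit point.
Let $\sigma$ run over the embeddings of the totally real field $\mathbb Q(a)$, and put
$u_\sigma=\Log\sigma(a)$ and $\Lambda=\{m\in\mathbb Z^N\mid a^m=1\}$.
\begin{itemize}
\item[(i)] $\sum_\sigma u_\sigma=0$.
\item[(ii)]
$\{m\in\mathbb R^N\mid\langle m,u_\sigma\rangle=0\text{ for all }\sigma\}=\Lambda_{\mathbb R}$,
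and $\Lambda_{\mathbb R}\cap\mathbb Z^N=\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(i) holds because each coordinate has norm one.
For (ii), consider the homomorphism $m\mapsto(\langle m,u_\sigma\rangle)_\sigma$ on
$\mathbb Z^N$.
Its kernel is $\Lambda$ by positivity, and its image is discrete by Dirichlet's unit theorem.
So the image spans a real vector space of dimension $N-\operatorname{rank}\Lambda$.
Both assertions follow.
\end{proof}

\section{Laurent polynomials with small coefficients}\label{sec3}

No positivity is assumed in this section.
We start with an equidistribution statement in the spirit of
Erd\H{o}s--Tur\'an \cite{ET50} and Bilu \cite{Bil97}.

\begin{lem}\label{lem3.1}
Let $P_k\in\cL$ be non-zero and let $D_k>0$.
Assume that $\log\|P_k\|=o(D_k)$ and that $\Delta(P_k)/D_k$ converges to $Q$.
Then, along a subsequence,
$$\frac{1}{D_k}\log|P_k(z)|\longrightarrow s_Q(\Log z)$$
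for almost every $z\in T(\mathbb C)$.
\end{lem}

\begin{proof}
Put $\psi_k(z)=\log\|P_k\|+s_{P_k}(\Log z)-\log|P_k(z)|$.
By Lemma \ref{lem2.2}, $\psi_k$ is non-negative and its mean over each fiber of $\Log$
is at most $\log\|P_k\|$.
Hence $\psi_k/D_k\to0$ in $L^1_{\mathrm{loc}}(T(\mathbb C))$,
and a subsequence tends to zero almost everywhere.
Since $s_{P_k}/D_k\to s_Q$, the lemma follows.
\end{proof}

\begin{defn}\label{defn3.2}
For a dominant rational self-map $g$ of $T$ over $\mathbb Q$, we set
$$M(g)=\{m\in\mathbb Z^N\mid x^m\circ g=\pm x^{m'}\text{ for some }m'\in\mathbb Z^N\}.$$
\end{defn}

We describe $M(g)$ by linear equations. Write
$$g_i=c_i\,x^{b_i}\prod_R R^{e_{R,i}},\qquad
c_i\in\mathbb Q^\times,\ b_i\in\mathbb Z^N,\ e_{R,i}\in\mathbb Z,$$
where $R$ runs over finitely many pairwise non-associate irreducible elements of
$\mathbb Q[x_1^{\pm1},\ldots,x_N^{\pm1}]$.
Let $e_R=(e_{R,i})_i$. For $m\in\mathbb R^N$ and a place $v$ of $\mathbb Q$, put
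$$\beta(m)=\sum_i m_ib_i,\qquad \lambda_v(m)=\sum_i m_i\log|c_i|_v,$$
and let
$$V=\{m\in\mathbb R^N\mid\langle m,e_R\rangle=0\text{ for all }R\}.$$
For a prime $p$, the linear form $\lambda_p/\log p$ has integer coefficients. Therefore
\begin{equation}\label{eq3.1}
M(g)_{\mathbb R}=\{m\in V\mid\lambda_p(m)=0\text{ for all primes }p\},
\end{equation}
and $M(g)$ is the set of integer points of this space.
Moreover $\beta$ is injective on $V$.
Indeed, $V\cap\ker\beta$ is defined over $\mathbb Q$,
and for an integer point $m$ of it the function $x^m\circ g$ is constant.
Since $g$ is dominant, $m=0$.

\begin{thm}\label{thm3.3}
Let $g$ be a dominant rational self-map of $T$ over $\mathbb Q$.
Let $D_k>0$, and let $P_k\in\cL$ be non-zero elements such that $P_k'=P_k\circ g$ also
belongs to $\cL$. Assume that
$$\log\|P_k\|=o(D_k),\qquad\log\|P_k'\|=o(D_k),\qquad d(P_k')=O(D_k),$$
and that $\Delta(P_k)/D_k$ converges to $Q$. Then $Q\subset M(g)_{\mathbb R}$.
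\end{thm}

\begin{proof}
Passing to a subsequence, we may assume that $\Delta(P_k')/D_k$ converges to some $Q'$,
and that the conclusion of Lemma \ref{lem3.1} holds for both $P_k$ and $P_k'$.
Let $U\subset T(\mathbb C)$ be the open set on which no $R$ vanishes.

\begin{step}
We claim that
\begin{equation}\label{eq3.2}
s_Q(\Log g(z))=s_{Q'}(\Log z)\qquad\text{for all }z\in U.
\end{equation}
The map $g:U\to T(\mathbb C)$ is a local biholomorphism outside a proper analytic subset,
so the preimage of a null set is a null set.
Hence, for almost every $z$, both sides of \eqref{eq3.2} are the limit of
$D_k^{-1}\log|P_k(g(z))|$. Both sides are continuous, so the claim follows.
\end{step}

\begin{step}
We show that $Q\subset V$ and that $\lambda_\infty$ vanishes on $Q$.

Take $z\in U$ such that the coordinates of $u=\Log z$ are linearly independent over $\mathbb Q$.
Take $m\in Q$ with $\langle m,\Log g(z)\rangle=s_Q(\Log g(z))$.
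For $t\in\mathbb C$ set $z(t)=(z_1e^{tu_1},\ldots,z_Ne^{tu_N})$, so that
$\Log z(t)=(1+\re t)u$. Near $t=0$, the function
$$\eta(t)=\langle m,\Log g(z(t))\rangle-(1+\re t)\,s_{Q'}(u)$$
is harmonic.
By \eqref{eq3.2} and the homogeneity of $s_{Q'}$, we have $\eta\leq0$ and $\eta(0)=0$.
The maximum principle gives $\eta\equiv0$.

Let $\theta=\sum_j u_jx_j\,\partial/\partial x_j$.
Applying $2\,\partial/\partial t$ to $\eta$, we find that
\begin{equation}\label{eq3.3}
\langle\beta(m),u\rangle+\sum_R\langle m,e_R\rangle\frac{\theta R}{R}=s_{Q'}(u)
\end{equation}
at $z(t)$ for all small $t$.
The numbers $\langle n,u\rangle$ $(n\in\mathbb Z^N)$ are distinct,
so the functions $e^{t\langle n,u\rangle}$ are linearly independent.
Thus the points $z(t)$ are Zariski dense, and \eqref{eq3.3} is an identity of rational functions.

Suppose that $\langle m,e_R\rangle\neq0$ for some $R$.
The $R$'s are pairwise coprime, so \eqref{eq3.3} implies that $\theta R=SR$
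for a complex Laurent polynomial $S$.
Every exponent of $\theta R$ is an exponent of $R$.
Newton polytopes add under multiplication, so $S$ is a constant.
Then every exponent $n$ of $R$ satisfies $\langle n,u\rangle=S$,
and hence $R$ has only one term.
This is impossible because $R$ is not a unit. Therefore $m\in V$. Now
$$\eta(t)=\lambda_\infty(m)+(1+\re t)\bigl(\langle\beta(m),u\rangle-s_{Q'}(u)\bigr),$$
and $\eta\equiv0$ gives $\lambda_\infty(m)=0$.

Put $Q_1=Q\cap V\cap\ker\lambda_\infty$.
We have shown that $Q_1$ is non-empty and that $s_Q=s_{Q_1}$ at $\Log g(z)$.
The admissible points $z$ are dense in $U$, and $\Log g(U)$ is dense in $\mathbb R^N$.
So $s_Q=s_{Q_1}$ everywhere, that is, $Q=Q_1$.
In particular, \eqref{eq3.2} now says that $Q'=\beta(Q)$.
\end{step}

\begin{step}
We show that $\lambda_p$ vanishes on $Q$ for every prime $p$.

Since $\beta$ is injective on $V$, there is $w\in\mathbb R^N$ such that
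$\langle\beta(m),w\rangle=-\lambda_p(m)$ for all $m\in V$.
Let $|\cdot|_{p,w}$ be the Gauss absolute value on $\mathbb Q(x_1,\ldots,x_N)$ given by
$$\Bigl|\sum_n a_nx^n\Bigr|_{p,w}=\max_n|a_n|_p\,e^{\langle n,w\rangle},$$
and put $w'=(\log|g_i|_{p,w})_i$. For $m\in V$ we have
$$\langle m,w'\rangle=\lambda_p(m)+\langle\beta(m),w\rangle=0,$$
so $s_Q(w')=0$.
A non-zero coefficient $a_n$ of $P_k'$ satisfies $|a_n|_p\geq1/\|P_k'\|$.
Together with the ultrametric inequality for $P_k(g_1,\ldots,g_N)$, this gives
$$s_{P_k'}(w)-\log\|P_k'\|\leq\log|P_k'|_{p,w}\leq s_{P_k}(w').$$
Dividing by $D_k$ and passing to the limit, we get $s_{Q'}(w)\leq0$.
Since $Q'=\beta(Q)$, this means that $\lambda_p\geq0$ on $Q$.

By the product formula, $\sum_p\lambda_p=-\lambda_\infty$,
and this form vanishes on $Q$ by Step 2.
Hence every $\lambda_p$ vanishes on $Q$, and we conclude by \eqref{eq3.1}. \qedhere
\end{step}
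\end{proof}

\section{Positive Laurent maps}\label{sec4}

In this section $f$ is a positive Laurent map.
It maps $\mathbb R_{>0}^N$ to itself.
So a point with a conjugate in $\mathbb R_{>0}^N$ has a well-defined orbit in $T$.

\begin{defn}\label{defn4.1}
We set $M_f=\bigcap_{j\geq1}M(f^j)$.
\end{defn}

By \eqref{eq3.1}, $M_f$ is the set of integer points of the rational subspace
$\bigcap_jM(f^j)_{\mathbb R}$, and this subspace is $(M_f)_{\mathbb R}$.
By positivity, the sign in Definition \ref{defn3.2} is always $+$ for the maps $f^j$.
Thus $f$ has no monomial factor if and only if $M_f=0$.
For $m\in M_f$, write $x^m\circ f=x^{Am}$.
Then $A$ is an endomorphism of $M_f$, and
\begin{equation}\label{eq4.1}
\langle m,\Log f^j(b)\rangle=\langle A^jm,\Log b\rangle
\qquad(m\in(M_f)_{\mathbb R},\ b\in\mathbb R_{>0}^N).
\end{equation}

\begin{prop}\label{prop4.2}
\begin{itemize}
\item[]
\item[(i)]
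$h(f^n(\one))=\log\max_i\|f_{n,i}\|$.
\item[(ii)]
$h(f^n(a))\geq h(f^n(\one))$ for every totally positive unit point $a$.
\item[(iii)]
There is a constant $C$ such that, for all $a\in T(\Qbar)$ and $n\geq0$,
$$h(f^n(a))\leq C\,(h(a)+1)\sum_{k=0}^n\deg f^k.$$
In particular, $\limsup_n(h(f^n(a))+1)^{1/n}\leq\delta_f$.
\end{itemize}
\end{prop}

\begin{proof}
(i) holds because $f_{n,i}(\one)=\|f_{n,i}\|$ is a positive integer.

(ii) Let $K=\mathbb Q(a)$. By Lemma \ref{lem2.2} (iii) and Lemma \ref{lem2.4} (i),
$$h(f^n(a))\geq\frac{1}{[K:\mathbb Q]}\sum_\sigma\log f_{n,i}(e^{u_\sigma})
\geq\log f_{n,i}(\one)$$
for every $i$.

(iii) By (i) and Lemma \ref{lem2.3},
$$h(f^n(b))\leq h(f^n(\one))+2N\,d(f^n)\,h(b)\qquad(b\in T(\Qbar)).$$
Taking $b=f(\one)$ and summing over $n$ bounds $h(f^n(\one))$ by a constant multiple of
$\sum_{k<n}d(f^k)$. Then take $b=a$ and use Lemma \ref{lem2.1}.
\end{proof}

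In particular, \eqref{eq_main} implies that $\alpha_f(a)$ exists and equals $\delta_f$.
The next lemma describes what happens when \eqref{eq_main} fails.

\begin{lem}\label{lem4.3}
Let $a$ be a totally positive unit point such that
$\deg f^n/(h(f^n(a))+1)$ is unbounded.
Then there are an index $i$, a sequence $n_k$, and a compact convex set $Q\neq\{0\}$
with the following properties, where $D_k=d(f^{n_k})$.
\begin{itemize}
\item[(i)]
$h(f^{n_k}(a))=o(D_k)$, and $\Delta(f_{n_k,i})/D_k$ converges to $Q$.
\item[(ii)]
$Q\subset(M_f)_{\mathbb R}$.
\item[(iii)]
$\langle m,\Log f^j(\sigma(a))\rangle=0$ for all $m\in Q$, all $j\geq0$,
and all embeddings $\sigma$ of $\mathbb Q(a)$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem2.1}, we can choose $n_k$ with $h(f^{n_k}(a))+1=o(D_k)$.
Passing to a subsequence, we may assume that $d(f_{n_k,i})=D_k$ for a fixed $i$
and that (i) holds. The limit $Q$ contains a vector of $\ell^1$-norm one.

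Put $P_k=f_{n_k,i}$ and fix $j\geq0$. Then $P_k\circ f^j=f_{n_k+j,i}$ belongs to $\cL_+$,
and $d(P_k\circ f^j)=O(D_k)$ because degrees are submultiplicative.
Applying Lemma \ref{lem2.3} to $f^j$ and the point $f^{n_k}(a)$, we get
\begin{equation}\label{eq4.2}
h(f^{n_k+j}(a))=o(D_k).
\end{equation}
By Proposition \ref{prop4.2} (i) and (ii), it follows that $\log\|P_k\circ f^j\|=o(D_k)$.
Theorem \ref{thm3.3} now gives $Q\subset M(f^j)_{\mathbb R}$ for every $j\geq1$,
which is (ii).

For each $\sigma$, Lemma \ref{lem2.2} (iii) gives
$$s_{P_k}\bigl(\Log f^j(\sigma(a))\bigr)\leq\log f_{n_k+j,i}(\sigma(a))
\leq[\mathbb Q(a):\mathbb Q]\,h(f^{n_k+j}(a)).$$
By \eqref{eq4.2}, we obtain $\langle m,\Log f^j(\sigma(a))\rangle\leq0$ for all $m\in Q$.
By (ii) and \eqref{eq4.1}, the sum of these numbers over $\sigma$ is
$\langle A^jm,\sum_\sigma u_\sigma\rangle=0$. Hence each of them is zero.
\end{proof}

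\begin{thm}\label{thm4.4}
Let $a$ be a totally positive unit point.
Assume that there is no non-zero $m\in M_f$ such that $x^m=1$ on the orbit of $a$.
Then \eqref{eq_main} holds, and $\alpha_f(a)=\delta_f$.
\end{thm}

\begin{proof}
Suppose that \eqref{eq_main} fails, and let $Q$ be as in Lemma \ref{lem4.3}.
Let $\Lambda$ be as in Lemma \ref{lem2.4}.
By \eqref{eq4.1} and Lemma \ref{lem2.4} (ii), the set $Q$ is contained in
$$W=\{m\in(M_f)_{\mathbb R}\mid A^jm\in\Lambda_{\mathbb R}\text{ for all }j\geq0\}.$$
So $W$ is a non-zero subspace, and it is defined over $\mathbb Q$.
Take a non-zero $m\in W\cap\mathbb Z^N$.
Then $m\in M_f$ and $A^jm\in\Lambda$ for all $j$.
Hence the value of $x^m$ at $f^j(a)$ is $a^{A^jm}=1$ for all $j$, a contradiction.
\end{proof}

\begin{thm}\label{thm4.5}
Assume that $f$ has no monomial factor.
Then there is a constant $C$ such that \eqref{eq_main} holds for every
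totally positive unit point $a$. In particular, $\alpha_f(a)=\delta_f$.
\end{thm}

\begin{proof}
The hypothesis of Theorem \ref{thm4.4} is empty, so \eqref{eq_main} holds for $\one$.
By Proposition \ref{prop4.2} (ii), the same constant works for every $a$.
\end{proof}

\begin{ex}\label{ex4.6}
Let $f=(x_2,\ldots,x_N,F)$ be a positive Laurent map such that $F$ is not a monomial.
For $m\in\mathbb Z^N$ we have
$$x^m\circ f=x_2^{m_1}\cdots x_N^{m_{N-1}}F^{m_N}.$$
No non-zero power of $F$ is a monomial.
So every $m\in M_f$ satisfies $m_N=0$ and $Am=(0,m_1,\ldots,m_{N-1})$.
Applying this to $Am,A^2m,\ldots$, we get $m=0$.
Hence $f$ has no monomial factor, and Theorem \ref{thm4.5} applies.
This covers the recurrences of Fordy--Marsh \cite{FM11}.
It also covers the Gale--Robinson recurrences, such as Somos-4 to Somos-7,
whose positivity is due to Speyer \cite{Spe07} and Carroll--Speyer \cite{CS04}.
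\end{ex}

\section{Cluster maps}\label{sec5}

Let $B=(b_{ij})$ be a skew-symmetrizable integer matrix of size $N$.
We use the coefficient-free cluster algebra with initial seed $((x_1,\ldots,x_N),B)$,
as defined in \cite{FZ02}.
The mutation in direction $k$ changes the matrix and replaces $x_k$ by $x_k'=E_k/x_k$, where
$$E_k=\prod_{b_{ik}>0}x_i^{b_{ik}}+\prod_{b_{ik}<0}x_i^{-b_{ik}}.$$
Note that $E_k$ does not involve $x_k$ and that $E_k(\one)=2$.

Suppose that a sequence of mutations, followed by a relabeling,
leads to a seed $((f_1,\ldots,f_N),B)$ with the same matrix.
The birational map $f=(f_1,\ldots,f_N)$ is called a \textit{cluster map}.
It is a bijection of $\mathbb R_{>0}^N$, because each mutation is.
Repeating the sequence shows that every $f_{n,i}$ is a cluster variable.
So $f$ is a positive Laurent map by the following theorem.

\begin{thm}[{\cite{FZ02}, \cite{LS15}, \cite{GHKK18}}]\label{thm5.1}
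Every cluster variable is a Laurent polynomial with non-negative integer coefficients
in the variables of any given cluster.
\end{thm}

A cluster map can have a monomial factor.
For example, $E_k=E_l$ implies that $x_k'/x_l'=x_l/x_k$.
So Theorem \ref{thm4.5} is not sufficient.
We also use the divisibility by exchange binomials
which is familiar from the theory of upper cluster algebras \cite{BFZ05}.

\begin{lem}\label{lem5.2}
Let $z\in\cL_+$ be a cluster variable.
\begin{itemize}
\item[(i)]
Every exponent $m$ of $z$ satisfies $m_k\geq-\log_2z(\one)$ for all $k$.
\item[(ii)]
If $z(\one)=1$, then $z$ is one of $x_1,\ldots,x_N$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $z=\sum_jC_jx_k^{-j}$, where the $C_j$ do not involve $x_k$.
Then $z=\sum_jC_jE_k^{-j}(x_k')^j$.
By Theorem \ref{thm5.1} for the adjacent cluster, $C_jE_k^{-j}\in\cL_+$ whenever $C_j\neq0$.
For such $j$ we get $z(\one)\geq C_j(\one)\geq2^j$.

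(ii) The assumption means that $z=x^m$ is a monomial, and $m\geq0$ by (i).
Take a cluster $y=(y_1,\ldots,y_N)$ with $y_1=z$.
Expand the $x_k$ in terms of $y$, and evaluate $\prod_kx_k^{m_k}=y_1$ at $y=\one$.
We see that each $x_k$ with $m_k>0$ takes the value $1$.
By (i) for the cluster $y$, such an $x_k$ is a non-constant monomial in $y$
with non-negative exponents.
Comparing total degrees in $y$ gives $\sum_km_k=1$.
\end{proof}

Let $I$ be the set of indices $i$ such that $f_{n,i}\in\{x_1,\ldots,x_N\}$ for all $n\geq0$.
If $i\in I$ and $f_i=x_l$, then $l\in I$. So $f$ permutes the coordinates indexed by $I$.

\begin{thm}\label{thm5.3}
Let $f$ be a cluster map. There is a constant $C$ such that every
totally positive unit point $a$ has the following properties.
\begin{itemize}
\item[(i)]
$\deg f^n\leq C\sum_{k=0}^n\bigl(h(f^k(a))+1\bigr)$ for all $n\geq0$.
\item[(ii)]
If $I$ is empty, then \eqref{eq_main} holds.
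\item[(iii)]
$\alpha_f(a)=\delta_f$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{prop4.2} (ii) and (iii), it is enough to treat $a=\one$.
Let $J$ be the complement of $I$.
If $J$ is empty, then $f$ is a permutation and there is nothing to prove.

Otherwise, $f$ restricts to a self-map $g$ of the subtorus
$\{x_i=1\ (i\in I)\}\cong\mathbb G_m^J$.
It is a bijection on the positive real points, so it is dominant.
The coordinates of $g^n$ are obtained from the $f_{n,i}$ $(i\in J)$
by setting $x_l=1$ for $l\in I$.
Thus $g$ is a positive Laurent map and $h(g^n(\one))=h(f^n(\one))$.
No cancellation occurs in this specialization.
So $r_n=d(g^n)$ is the largest $\ell^1$-norm of the $J$-part of an exponent of
a coordinate of $f^n$.

\setcounter{step}{0}
\begin{step}
We claim that there is a constant $C_1$ with
\begin{equation}\label{eq5.1}
r_n\leq C_1\bigl(h(f^n(\one))+1\bigr)\qquad\text{for all }n\geq0.
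\end{equation}
Suppose not, and apply Lemma \ref{lem4.3} to $g$ and $\one$.
We obtain a set $Q\subset\mathbb R^J$ and a non-zero vector $m\in Q$.
By Lemma \ref{lem5.2} (i), all entries of all exponents of the coordinates of $g^n$ are
at least $-h(g^n(\one))/\log2$.
So Lemma \ref{lem4.3} (i) shows that all entries of $m$ are non-negative.

For each $j$, the vector $\Log g^j(\one)$ also has non-negative entries,
and it is orthogonal to $m$ by Lemma \ref{lem4.3} (iii).
Choose $l\in J$ with $m_l>0$. Then $f_{j,l}(\one)=1$ for all $j\geq0$.
By Lemma \ref{lem5.2} (ii), this gives $l\in I$, a contradiction.

This proves \eqref{eq5.1}. If $I$ is empty, then $g=f$, so (ii) follows.
\end{step}

\begin{step}
We now bound the degrees in the variables indexed by $I$.
Let $q_n$ be the largest $\ell^1$-norm of the $I$-part of an exponent of a coordinate of $f^n$.
Equivalently, $q_n$ is the maximum of $s_{f_{n,i}}(v)$ over all $i$ and
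all $v\in[-1,1]^N$ supported on $I$.

Take such a $v$ and put $v'=(s_{f_l}(v))_l$.
By Lemma \ref{lem2.2}, $\log P(e^u)-s_P(u)$ is bounded in $u$ for each $P\in\cL_+$.
Take logarithms in $f_{n+1,i}(e^{tv})=f_{n,i}(f(e^{tv}))$, divide by $t$, and let $t\to\infty$.
This yields
$$s_{f_{n+1,i}}(v)=s_{f_{n,i}}(v').$$
We have $|v_l'|\leq1$ for $l\in I$, and $|v_l'|\leq d(f)$ for $l\in J$.
Hence $q_{n+1}\leq q_n+d(f)\,r_n$. Since $q_0\leq1$, we obtain
$$d(f^n)\leq q_n+r_n\leq1+d(f)\sum_{k=0}^nr_k.$$
Together with \eqref{eq5.1} and Lemma \ref{lem2.1}, this proves (i).
It also shows that $\delta_f\leq\delta_g$. By \eqref{eq5.1},
$$\liminf_{n\to\infty}\bigl(h(f^n(\one))+1\bigr)^{1/n}\geq\delta_g\geq\delta_f,$$
and (iii) follows from Proposition \ref{prop4.2} (iii). \qedhere
\end{step}
\end{proof}

Theorems \ref{thm4.4}, \ref{thm4.5} and \ref{thm5.3}, together with Example \ref{ex4.6},
prove Theorem \ref{thm_main}.

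\section{Applications}\label{sec6}

Halburd \cite{Hal05} calls a map Diophantine integrable if heights grow at most polynomially
along its orbits.
For the maps considered here, this property is decided by one orbit
and is equivalent to the vanishing of the algebraic entropy.

\begin{thm}\label{thm6.1}
Let $f$ be a cluster map, or a positive Laurent map with no monomial factor.
Then the following are equivalent.
\begin{itemize}
\item[(1)] $\delta_f=1$.
\item[(2)] For every $a\in T(\Qbar)$, the height $h(f^n(a))$ is bounded by a polynomial in $n$.
\item[(3)] $h(f^n(\one))$ grows subexponentially.
\end{itemize}
\end{thm}

\begin{proof}
By \cite[Theorem 1.1]{Hu26}, every dominant rational self-map of $\mathbb P^N$ satisfies
$\deg f^n=O(n^{2(N-1)}\delta_f^n)$.
So (1) implies (2) by Proposition \ref{prop4.2} (iii).
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm_main}.
\end{proof}

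The only totally positive unit point over $\mathbb Q$ is $\one$.
However, the estimate at $\one$ spreads to a real neighborhood.

\begin{thm}\label{thm6.2}
Let $f$ be a positive Laurent map with no monomial factor,
or a cluster map for which $I$ is empty.
Then there is a neighborhood $\Omega$ of $\one$ in $\mathbb R_{>0}^N$ such that
\eqref{eq_main} holds for every algebraic point $a$ with a conjugate in $\Omega$,
with a constant depending on $a$.
In particular, the points $a\in T(\mathbb Q)$ with $\alpha_f(a)=\delta_f$ are Zariski dense.
\end{thm}

\begin{proof}
By Theorem \ref{thm_main} and Lemma \ref{lem2.1}, there is $c>0$ with
$h(f^n(\one))\geq c\,d(f^n)-1$ for all $n$.
Let $\Omega=\{e^u\mid\|u\|_\infty<c/2\}$.
For $b\in\Omega$, comparing term by term gives
$$\log f_{n,i}(b)\geq\log f_{n,i}(\one)-\frac c2\,d(f^n).$$
So, if $b$ is a conjugate of $a$, then
$$[\mathbb Q(a):\mathbb Q]\,h(f^n(a))\geq\max_i\log f_{n,i}(b)\geq\frac c2\,d(f^n)-1.\qedhere$$
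\end{proof}

Next we deduce the second assertion of Conjecture \ref{conj1} at the points in question.

\begin{cor}\label{cor6.3}
Let $f$ be a positive Laurent map with $\delta_f>1$ and $\deg f^n\asymp n^\ell\delta_f^n$,
where $\ell\geq0$.
\begin{itemize}
\item[(i)]
If $a$ is a totally positive unit point with Zariski dense orbit, then
$h(f^n(a))+1\asymp n^\ell\delta_f^n$. In particular, $0<\hat h_f(a)<\infty$.
\item[(ii)]
If $f$ is as in Theorem \ref{thm6.2}, then
$\hat h_f(a)\geq\hat h_f(\one)>0$ for every totally positive unit point $a$,
of any degree over $\mathbb Q$.
\end{itemize}
\end{cor}

\begin{proof}
Since $\delta_f>1$, we have $\sum_{k\leq n}\deg f^k\asymp n^\ell\delta_f^n$.
Now combine \eqref{eq_main} with Proposition \ref{prop4.2} (ii) and (iii).
\end{proof}

\begin{rem}\label{rem6.4}
None of the hypotheses of Theorem \ref{thm4.5} can be omitted.
Each of the following maps has $\delta_f>1$ and a fixed point.
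\begin{itemize}
\item The map $x\mapsto x^2$ fixes $1$. It has a monomial factor.
\item The map $x\mapsto x^2-x+1$ fixes $1$. It has a negative coefficient.
\item The map $x\mapsto2x^2$ fixes $1/2$, which is totally positive but is not a unit.
\item The cluster map of Example \ref{ex1.1} fixes a point whose coordinates are
positive units, but these units are not totally positive.
\end{itemize}
\end{rem}

\end{document}
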